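\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ph}{ph}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\textbf{Weakly coupled eigenvalues of the Pauli operator
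with Aharonov--Bohm solenoids and matrix-valued potentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximal Pauli operator in the plane, with finitely many Aharonov--Bohm
solenoids and a decaying regular magnetic field, is perturbed by a weak
matrix-valued potential, whose decay may be the slowest possible.
For Hermitian potentials, the leading asymptotics of all negative eigenvalues
are found, with no hypothesis of sign or non-degeneracy and for every total flux.
For non-Hermitian potentials and compactly supported fields, the eigenvalues
emerging from zero are determined under generic conditions.
This answers questions left open by Fialov\'a and Krej\v{c}i\v{r}\'{\i}k and by Baur.
\end{abstract}

\section{Introduction}

An arbitrarily shallow potential well binds a quantum particle in the plane.
The rigorous asymptotics of the binding energy are due to Simon~\cite{Si};
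see \cite{BHSW} and~\cite{BSW} for recent extensions to complex potentials
and to weaker integrability hypotheses.
A magnetic field destroys this effect for spinless particles~\cite{LW},
but the spin restores it. Indeed, the Pauli operator~$H$ possesses
the zero modes of Aharonov and Casher~\cite{AC}, and those which are
bounded at infinity may turn into eigenvalues of $H+\eps V$ for small $\eps>0$.

For regular magnetic fields, these eigenvalues were counted by Weidl~\cite{Wei}.
Their asymptotics were found by Frank, Morozov and Vugalter~\cite{FMV}
in the radial case, by Kova\v{r}\'{\i}k~\cite{Kov} for fluxes between zero and one,
and by Baur~\cite{Baur} for all fluxes.
In~\cite{Baur} the field is $\cO(|x|^{-7-\delta})$, while the potential
is diagonal, non-positive and $\cO(|x|^{-6-\delta})$.
The case of sign-indefinite potentials is stated there as an open problem.

The singular Aharonov--Bohm potential $a_\alpha(x):=\alpha\,(x^2,-x^1)/|x|^2$
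with $\alpha\in(0,1)$ was treated by Fialov\'a and Krej\v{c}i\v{r}\'{\i}k~\cite{FK}.
They showed that the maximal realisation~$H_\alpha$ of the Pauli operator
has two virtual bound states, which give rise to eigenvalues of orders
$\eps^{1/\alpha}$ and $\eps^{1/(1-\alpha)}$. Put
\begin{equation}\label{pq}
  p:=\max\{\alpha,1-\alpha\}\,,\qquad q:=1-p\,.
\end{equation}
The potential $V:\Real^2\to\Com^{2\times2}$ in \cite[Thm.~2]{FK} may be complex,
but it must be \emph{diagonal}, with $|V|\in L^{1+\delta}$ and
$|V|\,(|x|^{2p}+|x|^{-2p})\in L^1$. Non-diagonal potentials are left open in~\cite{FK}.

In this paper we address both problems by one method.
Let us first state what it gives for~$H_\alpha$.
In polar coordinates $(r,\theta)$, we normalise the two virtual bound states as
\begin{equation}\label{gamma}
  \gamma_{1-\alpha}^{-1/2}
  \begin{pmatrix} r^{\alpha-1}\ee^{-\ii\theta}\\0\end{pmatrix},
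  \qquad
  \gamma_{\alpha}^{-1/2}
  \begin{pmatrix} 0\\ r^{-\alpha}\end{pmatrix},
  \qquad\text{where}\qquad
  \gamma_s:=4^{1-s}\pi\,\frac{\Gamma(1-s)}{\Gamma(s)}\,.
\end{equation}
We label them $\phi_1,\phi_2$ so that they decay with the exponents
$s_1:=p$ and $s_2:=q$, and we form the matrix
$U_{ij}:=\int_{\Real^2}\overline{\phi_i}\cdot V\phi_j$.

\begin{Theorem}\label{Thm.one}
Let $\alpha\in(0,1)$ and $|V(x)|\le C(1+|x|)^{-2}+W(x)$, where
$W\in L^{1+\delta}$ and $W\,(|x|^{\delta}+|x|^{-2p})\in L^1$ for some $\delta>0$.
Assume $\det U\ne0$. For all small $\eps>0$, the spectrum of $H_\alpha+\eps V$
outside $[0,+\infty)$, counted with algebraic multiplicities, is as follows.
\begin{enumerate}
\item
If $\alpha\ne\frac12$ and $U_{11}\ne0$, let $\lambda_1:=U_{11}$ and
$\lambda_2:=\det U/U_{11}$. If $\alpha=\frac12$, let $\lambda_1,\lambda_2$
be the eigenvalues of~$U$. Suppose $|\ph(-\lambda_j)|\ne\pi s_j$ for $j=1,2$.
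Then it consists of one eigenvalue
\[
  z_j(\eps)\sim-(-\eps\lambda_j)^{1/s_j}\qquad\text{as}\qquad\eps\to0^+
\]
for each $j$ such that $|\ph(-\lambda_j)|<\pi s_j$.
\item
If $\alpha\ne\frac12$, $U_{11}=0$ and $\det U\notin[0,+\infty)$,
then it consists of a single eigenvalue $z(\eps)\sim\eps^2\det U$.
\end{enumerate}
\end{Theorem}

The coupling of the spin components thus produces a new law.
For instance, if $V_{11}=V_{22}=0$ and $V_{12}=\overline{V_{21}}=v$,
there is exactly one negative eigenvalue,
\[
  z(\eps)\sim-\frac{\eps^2}{4\pi^2}\,
  \Big|\int_{\Real^2}\frac{v(x)\,\ee^{\ii\theta}}{|x|}\dd x\Big|^2 ,
\]
provided that the integral is non-zero.
Neither the exponent nor the constant depends on the flux.
Theorem~\ref{Thm.one} is new for diagonal potentials as well,
because the decay $|x|^{-2-2p-\delta}$ required in~\cite{FK} is relaxed to $|x|^{-2}$.
No slower decay is possible (Remark~\ref{Rem.sharp}).

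Our main results, Theorems~\ref{Thm.sa} and~\ref{Thm.nsa}, allow for
\emph{any finite number of solenoids} together with a regular field.
Theorem~\ref{Thm.sa} solves the self-adjoint problem completely at the leading order.
It gives every negative eigenvalue for \emph{every} Hermitian potential
of our class and every total flux.
If the flux is not an integer and $\alpha$ is its fractional part,
each eigenvalue is asymptotic to an explicit multiple of
\[
  \eps^{1/\nu}\,,\qquad \eps^{2/(\nu+\nu')}\qquad\text{or}\qquad\eps^{2/\nu}\,,
  \qquad\text{where}\qquad \nu,\nu'\in\{1,\alpha,1-\alpha\}\,.
\]
Only the first of these laws appears in \cite{FMV,Kov,Baur,FK}.
In the absence of solenoids, Theorem~\ref{Thm.sa} settles the problem from~\cite{Baur},
and it does so for all fields which are $\cO(|x|^{-2-\delta})$.
Theorem~\ref{Thm.nsa} deals with non-Hermitian potentials and compactly supported fields.
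It is less complete: degenerate matrices and borderline phases remain undecided,
and eigenvalues escaping to infinity are excluded only for~$H_\alpha$.
Unlike \cite{FMV,Baur}, we do not estimate the remainders,
except in Remark~\ref{Rem.FK}, where those of~\cite{FK} are recovered.

Previous Birman--Schwinger arguments subtract from the resolvent its singularity
at zero. What is left grows in space, and this is the source of their decay hypotheses.
We instead attach Bessel tails to the zero modes and take a Schur complement
with respect to a subspace on which the resolvent stays bounded.
The individual tools have a history. For Schur complements see~\cite{SZ};
they are applied to the Pauli operator, in iterated form, in~\cite{Baur}.
Trial functions built from the zero modes are used in~\cite{FMV},
and a comparison with one solenoid near infinity in \cite{Kov,CDY}.
Complex eigenvalues are located through zeros of holomorphic functions
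as in \cite{CS,BHSW}.

Section~\ref{Sec.operator} introduces the operator and sorts its zero modes
by their decay. Uniform resolvent bounds are proved in Section~\ref{Sec.Green}.
They are used in Section~\ref{Sec.Feshbach} to replace $H+\eps V$ by a finite matrix,
from which the eigenvalues are read off in Section~\ref{Sec.weak}.

\section{The Pauli operator and its zero modes}\label{Sec.operator}

We begin with the setting. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$
refer to $L^2(\Real^2,\Com^2)$, the pairing being antilinear in the first entry.
We write $w:=x^1+\ii x^2$, $B_R:=\{|x|<R\}$ and $\log_-t:=\max\{-\log t,0\}$.
All branches are principal. The spectral parameter is
\[
  z\in\Com\setminus[0,+\infty)\,,\qquad\zeta:=-z\,,\qquad\kappa:=\sqrt{\zeta}\,.
\]

Let $x_1,\dots,x_N$ with $N\ge0$ be distinct points, called poles,
let $\alpha_1,\dots,\alpha_N\in(0,1)$, and let $b$ be a real measurable function
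with $|b(x)|\le C(1+|x|)^{-2-\delta}$ for some $\delta>0$. Set
\[
  h(x):=\sum_{j=1}^N\alpha_j\log|x-x_j|-\frac1{2\pi}\int b(y)\log|x-y|\dd y\,,
  \qquad
  \Phi:=\sum_{j=1}^N\alpha_j-\frac1{2\pi}\int b\,.
\]
The vector potential $a:=(\partial_2h,-\partial_1h)$ satisfies
$\curl a=b-2\pi\sum_j\alpha_j\delta_{x_j}$.
From now on $\alpha\in[0,1)$ denotes the fractional part of~$\Phi$,
and $p,q$ are given by~\eqref{pq}. The elementary inequality
\begin{equation}\label{log}
  \Big|\log\frac{|x-y|}{1+|x|}\Big|\le\log(2+|y|)+\log_-|x-y|
\end{equation}
and dominated convergence give $h(x)=\Phi\log|x|+o(1)$ at infinity.
Let $T:=\diag(T_+,T_-)$, where
\[
  T_+:=-2\ii\,\ee^{h}\,\partial_{\bar w}\,\ee^{-h}\,,\qquad
  T_-:=-2\ii\,\ee^{-h}\,\partial_{w}\,\ee^{h}\,,
\]
the derivatives being taken weakly on the complement of the poles.
The \emph{maximal Pauli operator}~$H$ of \cite{GS,Per} is the self-adjoint
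operator associated with the closed form $\|Tu\|^2$ on
$\cD:=\{u\in L^2: Tu\in L^2\}$. We equip $\cD$ with the graph norm.
Off the poles, the components of~$H$ act as $(-\ii\nabla-a)^2\mp b$.
For $N=1$, $x_1=0$ and $b=0$, one has $H=H_\alpha$.

Our class of perturbations is described by means of the Hardy weight
\[
  \omega(x):=
  \begin{cases}
    (1+|x|)^{-2} & \text{if }\alpha\ne0\,,\\
    (1+|x|)^{-2}\log^{-2}(2+|x|) & \text{if }\alpha=0\,.
  \end{cases}
\]

\begin{Assumption}\label{Ass}
The function $V:\Real^2\to\Com^{2\times2}$ is measurable and $|V|\le C\omega+W$,
where, for some $\delta>0$ and with $p_j:=\max\{\alpha_j,1-\alpha_j\}$,
\[
  0\le W\in L^{1+\delta}(\Real^2)
  \qquad\text{and}\qquad
  \int W(x)\Big(1+|x|^\delta+\sum_{j=1}^N|x-x_j|^{-2p_j}\Big)\dd x<\infty\,.
\]
\end{Assumption}

This hypothesis is in force in the rest of the paper. We put
\[
  \rho:=\omega+W\,,\qquad X:=L^2(\rho\dd x)\,,\qquad X^*:=L^2(\rho^{-1}\dd x)\,,
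\]
so that $V$ and $V^*$ are bounded from $X$ to $X^*$.
Note that $\rho\in L^{1+\delta}$ and that $\rho^{-1}$ is locally bounded.

\begin{Lemma}\label{Lem.compact}
The space $\cD$ is compactly embedded in $X$.
\end{Lemma}
\begin{proof}
Away from the poles $a$ is bounded, while
$\|2\partial_{\bar w}u\|=\|2\partial_wu\|=\|\nabla u\|$.
Using a cut-off, we see that the norm of~$\cD$ dominates the $H^1$-norm
outside any neighbourhood of the poles.
Now let $u\in\cD$ be supported in a small disc about a pole, say $x_j=0$.
Put $f:=w\,\ee^{-h}u_+$ and $s:=1-\alpha_j$,
or $f:=\ee^{h}\overline{u_-}$ and $s:=\alpha_j$.
Off the origin, $|f|\asymp r^s|u_\pm|$ and
$|\partial_{\bar w}f|\asymp r^s|T_\pm u_\pm|$.
The distribution $\partial_{\bar w}f$ has no part supported at the origin,
because $f\in L^2$ and the gradients of shrinking cut-offs are bounded in~$L^2$.
Cauchy's formula and the inequality $|y|^s\le|x|^s+|x-y|^s$ yield, on the disc,
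\[
  |u_\pm(x)|\le\frac{C}{|x|^{s}}\int\frac{|y|^s\,|Tu(y)|}{|x-y|}\dd y
  \le C\int\frac{|Tu(y)|}{|x-y|}\dd y+\frac{C}{|x|^{s}}\,\|Tu\|\,.
\]
By Young's inequality, the $L^t$-norm over the disc of the last integral
is at most $C_t\|Tu\|$ for every $t<\infty$.
A partition of unity and the Sobolev and H\"older inequalities now give,
for all $u\in\cD$ and all measurable sets~$A$,
\[
  \int_A\rho\,|u|^2\le C\,\|u\|_\cD^2\,
  \Big(\|\rho\|_{L^{1+\delta}(A)}
  +\sum_j\int_{A\cap\{|x-x_j|<1\}}\rho\,|x-x_j|^{-2p_j}\Big).
\]
The bracket is finite for $A=\Real^2$. It tends to zero as $k\to\infty$
if $A$ is the union of $\{|x|>k\}$, $\{\rho>k\}$ and the discs $\{|x-x_j|<1/k\}$.
On the complement of this set Rellich's theorem applies.
\end{proof}

Thus $V$ is relatively form compact. The form sum $H+\eps V$ is m-sectorial,
and its spectrum outside $[0,+\infty)$ consists of isolated eigenvalues
of finite algebraic multiplicity.

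Let us now describe the space of zero modes $\cN:=\{\phi\in X:T\phi=0\}$.
As in \cite{AC,Per}, the locally square integrable solutions of $T\phi=0$ are
\[
  \phi_+=\frac{\ee^{h}\,P_+(w)}{\prod_j(w-w_j)}\,,\qquad
  \phi_-=\ee^{-h}\,\overline{P_-(w)}\,,
\]
where $P_\pm$ are entire and $w_j$ is the complex coordinate of~$x_j$.
Since monomials are orthogonal on circles, $\phi\in X$ if, and only if,
$P_\pm$ are polynomials with $\deg P_+\le N-\Phi$ and $\deg P_-\le\Phi$.
Equivalently, $\phi$ is bounded near infinity.
In particular, $n:=\dim\cN$ is finite. We sort the zero modes by their decay:
\[
  \cN_0:=\{0\}\ \subset\ \cN_1:=\cN\cap L^2\ \subset\
  \cN_2:=\{\phi\in\cN:\phi=\cO(|x|^{-p})\text{ at infinity}\}\ \subset\ \cN_3:=\cN\,.
\]
The elements of $\cN_l\setminus\cN_{l-1}$ are said to have \emph{level}~$l$.
Empty levels, such as the third one for $\alpha=\frac12$, are always disregarded.
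Put $(\nu_1,\nu_2,\nu_3):=(1,p,q)$, and complete~\eqref{gamma}
by $\gamma_0:=4\pi$ and $\gamma_1:=\pi$. The formulae
\[
  \langle\phi,\phi\rangle_1:=\|\phi\|^2\,,\qquad
  \langle\phi,\phi\rangle_l:=\gamma_{\nu_l}\lim_{|x|\to\infty}|x|^{2\nu_l}|\phi(x)|^2
  \quad(l=2,3)
\]
define inner products on the quotients $\cN_l/\cN_{l-1}$.
The \emph{rates} of the three levels are the functions
\[
  M_1(\zeta):=\zeta\,,\quad M_2:=\mu_p\,,\quad M_3:=\mu_q\,,
  \qquad\text{where}\qquad
  \mu_s(\zeta):=
  \begin{cases}
    \zeta & \text{if } s>1\,,\\
    \zeta\log(1/\zeta) & \text{if } s=1\,,\\
    \zeta^s & \text{if } 0<s<1\,,\\
    1/\log(1/\zeta) & \text{if } s=0\,.
  \end{cases}
\]
As $\zeta\to0$, all the rates tend to zero, and $M_l/M_{l'}\to0$ for $l<l'$.
A basis $\phi_1,\dots,\phi_n$ of~$\cN$, ordered by level, is called \emph{adapted}
if its elements of level~$l$ represent an orthonormal basis of $\cN_l/\cN_{l-1}$
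for each~$l$. We then denote by $m_j$ the rate of the level of~$\phi_j$.
Finally, $U$ is the form $\langle\psi,V\phi\rangle$ on~$\cN$,
with the matrix $U_{ij}:=\langle\phi_i,V\phi_j\rangle$.

\section{The Green function}\label{Sec.Green}

The aim of this section is to bound resolvents, as operators from $X^*$ to~$X$,
up to the spectrum. \emph{Here and in Section~\ref{Sec.Feshbach},
$b$ has compact support.}

Fix $R\ge3$ such that $B_{R-1}$ contains the poles and the support of~$b$.
Fix also a real radial $\chi\in C_0^\infty(B_{R+2})$ equal to one on $B_{R+1}$.
Outside $B_{R-1}$, the field $a-a_\alpha$ is curl-free, with circulation in $2\pi\Int$.
Hence there is a smooth function~$g$ with $|g|=1$ such that, in this region,
$g^{-1}Tg$ is the operator~$T$ corresponding to $h=\alpha\log r$.
In particular, $g^{-1}Hg$ acts there on both components as
\[
  -\Delta_{a_\alpha}=-\partial_r^2-r^{-1}\partial_r+r^{-2}(-\ii\partial_\theta+\alpha)^2 .
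\]
We denote by $G_z$ both the resolvent of the Friedrichs extension of this operator
and its kernel. The following bounds \cite[\S\,9.6--9.7]{AS}
hold uniformly for $\Re t\ge0$:
\begin{equation}\label{Bessel}
  K_0(t)=\log_-|t|+\cO(1)\,,\quad
  |K_s(t)|\le C_s|t|^{-s}\ \ (|t|\le1,\ s>0)\,,\quad
  |K_s(t)|\le C_s|t|^{-1/2}\ \ (|t|\ge1)\,.
\end{equation}

\subsection{The model operator}

Uniform resolvent estimates for $-\Delta_{a_\alpha}$ are known, see~\cite{FZZ}.
The version that we need follows from a scale-invariant pointwise bound.

\begin{Lemma}\label{Lem.pointwise}
Let $\alpha\in(0,1)$ and $0<\beta<q$. With a constant independent of~$z$,
\[
  |G_z(x,y)|\le C\,\mathcal{K}(x,y)\,,
  \qquad\text{where}\qquad
  \mathcal{K}(x,y):=\Big(\frac{|x|\,|y|}{|x-y|^2}\Big)^{\beta}.
\]
\end{Lemma}
\begin{proof}
Let $\varsigma\in(-\pi,\pi)$ be the oriented angle from $y$ to~$x$.
\v{S}\v{t}ov\'{\i}\v{c}ek's formula (\cite{St}, see also \cite[Sec.~3]{FK}) reads
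\[
  2\pi\,\ee^{\ii\alpha\varsigma}G_z(x,y)
  =K_0(\kappa|x-y|)-\int_\Real K_0(\kappa D_s)\,Q(s-\ii\varsigma)\dd s\,,
  \qquad
  Q(s):=\frac{\sin\pi\alpha}{\pi}\,\frac{\ee^{-\alpha s}}{1+\ee^{-s}}\,,
\]
with $D_s^2:=|x|^2+|y|^2+2|x||y|\cosh s$.
Shifting the contour shows that $\int_\Real Q(s-\ii\varsigma)\dd s=1$
(cf.\ \cite[Lem.~2]{FK}). Since $D_s$ is even in~$s$, we obtain
\[
  2\pi\,|G_z(x,y)|\le
  \int_\Real\big|K_0(\kappa|x-y|)-K_0(\kappa D_s)\big|\,|Q_\varsigma(s)|\dd s\,,
\]
where $Q_\varsigma$ is the even part of $s\mapsto Q(s-\ii\varsigma)$.
For $|s|\ge1$ one has $|Q_\varsigma(s)|\le C\ee^{-q|s|}$.
For $|s|\le1$, the function $Q(s-\ii\varsigma)$ is uniformly bounded
up to constant multiples of $(s-\ii\eta)^{-1}$ with $\eta=\varsigma\pm\pi$.
The even part of such a term is $\ii\eta/(s^2+\eta^2)$, whose $L^1$-norm equals~$\pi$.
Hence $\int\ee^{\beta|s|}|Q_\varsigma(s)|\dd s$ is bounded in~$\varsigma$.

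Next, we claim that $|K_0(t)-K_0(t\ee^\tau)|\le C(\tau+\sqrt\tau)$
for $\Re t\ge0$ and $\tau>0$.
For $\tau\ge1$ this follows from the first relation in~\eqref{Bessel},
and for $\tau\le1$, $|t|\ge1/\tau$ from the last one.
For $\tau\le1$, $|t|\le1/\tau$ it follows from
$|tK_0'(t)|=|tK_1(t)|\le C(1+|t|^{1/2})$.
We apply the claim with $\ee^\tau=D_s/|x-y|$. Then
\[
  0\le2\tau\le\log\Big(1+\frac{4\,\ee^{|s|}\,|x||y|}{|x-y|^2}\Big),
\]
so $\tau+\sqrt\tau\le C\ee^{\beta|s|}\mathcal{K}(x,y)$, because $\beta\le\frac12$.
Integration over~$s$ concludes the proof.
\end{proof}

\begin{Lemma}\label{Lem.model}
The inequality $\|G_zf\|_X\le C\|f\|_{X^*}$ holds with $C$ independent of $z$ and~$f$
in each of the following situations:
\emph{(a)} $\alpha\ne0$;
\emph{(b)} $|z|$ is bounded away from zero;
\emph{(c)} both $f$ and $G_zf$ vanish on~$B_R$.
\end{Lemma}
\begin{proof}
Let $\alpha\ne0$. It suffices to show that the kernel
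$\rho(x)^{1/2}\mathcal{K}(x,y)\rho(y)^{1/2}$ is bounded on~$L^2$ for a small~$\beta$.
We use $\rho^{1/2}\le|x|^{-1}+W^{1/2}$.
The integrals $\int\mathcal{K}(x,y)^k|y|^{-2}\dd y$ with $k=1,2$ are finite
and, by scaling, independent of~$x$.
For $k=1$ this is the Schur test for $|x|^{-1}\mathcal{K}|y|^{-1}$,
with the test function $|x|^{-1}$.
For $k=2$ it shows that the two mixed kernels are Hilbert--Schmidt.
The kernel $W^{1/2}\mathcal{K}W^{1/2}$ is Hilbert--Schmidt as well.
Indeed, if $\beta$ is small, H\"older's inequality gives
$W|x|^{2\beta}\in L^1\cap L^{1+\delta/2}$,
and the convolution of this function with $|x|^{-4\beta}$ is bounded.

Let $\alpha=0$, so that $2\pi G_z(x,y)=K_0(\kappa|x-y|)$.
With $\tau_x:=\log(2+|x|)$, the kernel
\begin{equation}\label{logkernel}
  \min\{\tau_x,\tau_y\}+\log_-|x-y|
\end{equation}
is bounded from $X^*$ to~$X$. For the second summand, this follows from
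the H\"older and Young inequalities, as $\rho\in L^{1+\delta}$.
For the first one, it follows from the Schur test
\[
  \int\min\{\tau_x,\tau_y\}\,\tau_y^{1/2}\rho(y)\dd y
  \le C\int_0^\infty\frac{\min\{\tau_x,\tau\}}{\tau^{3/2}}\dd\tau
  +\tau_x^{1/2}\int\tau_y\,W(y)\dd y\le C\,\tau_x^{1/2}.
\]
By~\eqref{Bessel}, this settles~(b).
In~(c) we may thus assume $L:=\log(1/|\kappa|)\ge1$. Put $\ell(t):=\max\{L-\log t,0\}$.
Since $G_zf$ vanishes at the origin, $\int K_0(\kappa|y|)f(y)\dd y=0$.
For $|x|,|y|\ge R$ we may therefore replace $2\pi G_z(x,y)$ by
\[
  K_0(\kappa|x-y|)-L^{-1}\ell(|x|)\,K_0(\kappa|y|)
  =\ell(|x-y|)-L^{-1}\ell(|x|)\,\ell(|y|)+\cO(1)\,.
\]
Let $r_<\le r_>$ be the numbers $|x|,|y|$ in increasing order. Then
\[
  0\le\ell(r_>)-L^{-1}\ell(r_>)\,\ell(r_<)\le\log r_<\,,\qquad
  \big|\ell(|x-y|)-\ell(r_>)\big|\le\log(2r_<)+\log_-|x-y|\,.
\]
So the new kernel is dominated by a multiple of~\eqref{logkernel}.
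\end{proof}

\subsection{The reduced resolvent}

The resolvent of $H$ is singular at zero. To remove the singularity,
we restrict the form to
\[
  \cD':=\Big\{u\in\cD:\ \int_{B_R}\overline{\phi}\cdot u=0
  \ \text{ for all }\phi\in\cN\Big\}.
\]
No non-trivial zero mode vanishes on $B_R$, so $\cD'$ has codimension~$n$.
By the Lax--Milgram lemma, for each $f\in X^*$ there is a unique $u=:\cR_zf\in\cD'$ with
\begin{equation}\label{weak}
  \langle Tv,Tu\rangle-z\langle v,u\rangle=\langle v,f\rangle
  \qquad\text{for all } v\in\cD'.
\end{equation}
The same problem posed in $\cD$ defines $(H-z)^{-1}f$.
We shall use the cut-offs $\xi_k(x):=\xi_*(|x|/k)$ if $\alpha\neq0$ and
$\xi_k(x):=\xi_*(\log|x|/\log k)$ if $\alpha=0$.
Here $k>R$, and $\xi_*:\Real\to[0,1]$ is smooth,
equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$.
Since $|\nabla\xi_k|^2\le C\omega\,1_{\{|x|\ge k\}}$,
\begin{equation}\label{cutoff}
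  \lim_{k\to\infty}\big\||\nabla\xi_k|\,u\big\|=0\qquad\text{for every }u\in X\,.
\end{equation}

\begin{Proposition}\label{Prop.bounds}
\
\begin{enumerate}
\item
The operators $\cR_z:X^*\to X$ are uniformly bounded for small~$|z|$,
and they converge weakly to an operator~$\cR_0$ as $z\to0$.
\item
For $0<c<\Lambda<\infty$, the operators $(H-z)^{-1}:X^*\to X$ are uniformly bounded
for $c\le|z|\le\Lambda$. If $H=H_\alpha$, one may take $\Lambda=\infty$.
\end{enumerate}
\end{Proposition}
\begin{proof}
We use the compactness argument which goes back to Eidus~\cite{Eid}.
If the bound in item~1 fails, there are $z_k\to z_\infty:=0$ and $f_k\to0$ in~$X^*$
such that $u_k:=\cR_{z_k}f_k$ has norm one in~$X$.
If the bound in item~2 fails for a finite~$\Lambda$, the same is true
with $u_k:=(H-z_k)^{-1}f_k$ and some $z_\infty>0$.

Let $\xi\in C_0^\infty(\Real^2)$ be real and equal to one on~$B_R$.
In both cases $\xi^2u_k$ is an admissible test function, and it gives
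\begin{equation}\label{IMS}
  \|T(\xi u_k)\|^2=\big\||\nabla\xi|\,u_k\big\|^2+\Re z_k\,\|\xi u_k\|^2
  +\Re\langle\xi^2u_k,f_k\rangle\,.
\end{equation}
Hence $\xi u_k$ is bounded in~$\cD$. Along a subsequence, $u_k\to u$ weakly in~$X$.
For every~$\xi$, it follows that $\xi u_k\to\xi u$ weakly in~$\cD$
and, by Lemma~\ref{Lem.compact}, strongly in~$X$.
Functions vanishing on~$B_R$ are also admissible test functions, so
\begin{equation}\label{glue}
  g^{-1}(1-\chi)u_k=G_{z_k}\,g^{-1}\big((1-\chi)f_k-[H,\chi]u_k\big).
\end{equation}
Here $[H,\chi]$ is a first-order operator supported in $R+1\le r\le R+2$.
Suppose that $u=0$. Then $\xi u_k\to0$ in~$\cD$ by~\eqref{IMS},
so that $[H,\chi]u_k\to0$ in~$X^*$.
By \eqref{glue} and Lemma~\ref{Lem.model}\,(c), $u_k\to0$ in~$X$, which is impossible.
Thus $u\ne0$. We now derive a contradiction in each case.

\smallskip\noindent
\textbf{Ad 1.}
The limit satisfies the constraints defining~$\cD'$, and $\langle Tv,Tu\rangle=0$
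for all compactly supported $v\in\cD'$.
As in~\eqref{IMS}, $\|T(\xi_ku)\|=\||\nabla\xi_k|u\|$,
and~\eqref{cutoff} gives $Tu=0$.
Hence $u\in\cN$, and the constraints force $u=0$. This proves the bound.
For fixed~$f$, the estimate~\eqref{IMS} shows in the same way that every
weak limit point of $\cR_zf$ as $z\to0$ satisfies the constraints,
as well as~\eqref{weak} with $z=0$ and compactly supported~$v$.
We have just seen that the difference of two such solutions vanishes.
So $\cR_zf$ converges weakly.

\smallskip\noindent
\textbf{Ad 2.}
We may assume $\sqrt{-z_k}\to\kappa_\infty\in\ii\Real\setminus\{0\}$.
By Lemma~\ref{Lem.model}\,(b), the contribution of~$f_k$ to~\eqref{glue}
tends to zero in~$X$. The remaining term is a square integrable solution
of the homogeneous equation in $r>R+2$, so its $m$-th Fourier coefficient in~$\theta$
is a multiple of $K_{|m+\alpha|}(\sqrt{-z_k}\,r)$.
Therefore the Fourier coefficients of $\tilde u:=g^{-1}u$ in $r>R+2$ are
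$c_mK_{|m+\alpha|}(\kappa_\infty r)$ with $c_m\in\Com^2$.
The Wronskian of the Hankel functions gives
\[
  r\,\Im\int_0^{2\pi}\overline{\tilde u}\cdot\partial_r\tilde u\dd\theta
  =\pm\pi^2\sum_m|c_m|^2 .
\]
This constant is zero, as one sees by taking the imaginary part of
$\langle T(\xi_ku),Tu\rangle=z_\infty\langle\xi_ku,u\rangle$ for a large~$k$.
So $u$ vanishes near infinity. Off the poles, $u\in H^2_{\mathrm{loc}}$
and locally $|\Delta u|\le C(|\nabla u|+|u|)$.
Carleman's unique continuation theorem yields $u=0$.

Finally, let $H=H_\alpha$. By Krein's formula \cite[Prop.~3]{FK},
$(H_\alpha-z)^{-1}-G_z$ has the kernel
\[
  \frac{\sin\pi\alpha}{\pi^2}\,
  \diag\Big(K_{1-\alpha}(\kappa r)K_{1-\alpha}(\kappa r')\,\ee^{-\ii(\theta-\theta')},\
  K_\alpha(\kappa r)K_\alpha(\kappa r')\Big).
\]
For $|z|\ge c$, both Bessel functions are bounded by $C(r^{-p}+r^{-1/2})$,
due to~\eqref{Bessel}. This function belongs to~$X$.
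Together with Lemma~\ref{Lem.model}\,(a), we get the bound with $\Lambda=\infty$.
\end{proof}

\section{The Feshbach analysis}\label{Sec.Feshbach}

We now complement $\cD'$ by approximate eigenfunctions and eliminate~$\cD'$
from the eigenvalue problem.

Let $\phi\in\cN$. The functions $r^{-\alpha}g^{-1}\phi_+$ and
$r^{\alpha}\overline{g^{-1}\phi_-}$ are holomorphic in $r>R-1$.
Their Laurent series give
\[
  \phi=g\sum_s r^{-s}\,Y_s^\phi(\theta)\,,\qquad
  (-\ii\partial_\theta+\alpha)^2\,Y_s^\phi=s^2\,Y_s^\phi\,,
\]
where $s$ runs over $\{|m+\alpha|:m\in\Int\}$.
Only terms with $s>1$ occur at level one,
and only terms with $s\ge\nu_l$ at the levels $l=2,3$. We set
\[
  E_s(r):=\frac{2^{1-s}}{\Gamma(s)}\,(\kappa r)^sK_s(\kappa r)\quad(s>0)\,,
  \qquad
  E_0(r):=\frac{K_0(\kappa r)}{\log(1/\kappa)}\,,
\]
and define, for $|z|<1$,
\[
  \phi^z:=\phi+(1-\chi)\,g\sum_{s\le2}r^{-s}(E_s-1)\,Y_s^\phi\,,
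  \qquad
  \phi_*:=\phi-(1-\chi)\,g\sum_{s\le2}r^{-s}\,Y_s^\phi\,.
\]
At infinity, $\phi_*=\cO(r^{-2-\sigma})$ for some $\sigma>0$,
so $\phi_*\in L^2\cap X^*$. The functions $\phi^z-\phi_*$ and $T\phi^z$
are smooth, vanish on $B_{R+1}$ and decay exponentially with their derivatives.
Consequently, $\phi^z$ belongs to the domain of~$H$,
and it is a holomorphic function of~$z$ with values in~$\cD$.

\begin{Lemma}\label{Lem.quasi}
Let $\phi,\psi\in\cN$ have levels $l,l'$. As $z\to0$,
\begin{enumerate}
\item[\emph{(a)}] $\|(H-z)\phi^z\|_{X^*}=\cO(|M_l|)$;
\item[\emph{(b)}] $|M_l|^{-1/2}(\phi^z-\phi)$ is bounded in $X$ and tends weakly to zero;
\item[\emph{(c)}] $\langle\psi^{\bar z},(H-z)\phi^z\rangle$ equals
$\langle\psi,\phi\rangle_l\,M_l+o(|M_l|)$ if $l=l'$,
and $o(|M_lM_{l'}|^{1/2})$ if $l\neq l'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The expansions of $K_s$ at zero and the identity $(t^sK_s)'=-t^sK_{s-1}$ give,
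locally uniformly in $r>0$,
\begin{equation}\label{Es}
  E_s(r)-1=\cO(|\mu_s|)\,,\qquad
  -\frac{r^{1-2s}E_s'(r)}{\mu_s(\zeta)}\longrightarrow
  \begin{cases}
    \gamma_s/(2\pi) & \text{if } 0\le s\le1\,,\\
    r^{2-2s}/(2s-2) & \text{if } s>1\,.
  \end{cases}
\end{equation}
Note that $\mu_s=\cO(|M_l|)$ for all~$s$ occurring in~$\phi$.
Since $r^{-s}E_sY_s^\phi$ is annihilated by $-\Delta_{a_\alpha}+\zeta$,
\[
  f:=(H-z)\phi^z=\zeta\phi_*-[H,\chi]\,g\sum_{s\le2}r^{-s}(E_s-1)\,Y_s^\phi\,.
\]
This proves~(a).

To prove (b), let $r\ge R$ and $t:=|\kappa|r$. If $t\le1$, then $|E_s-1|\le Ct^{2s}$
for $0<s<1$ and $|E_s-1|\le Ct^{3/2}$ for $s\ge1$.
If $t\ge1$, then $|E_s-1|\le C(1+t^{s-1/2})$. Hence
\begin{equation}\label{tail}
  r^{-s}|E_s-1|\le C\,|\kappa|^{\min\{s,1\}}\,\min\{t,1/t\}^{\min\{s,1/2\}}
  \qquad(s>0)\,.
\end{equation}
The last factor is bounded by one, and its norm in $L^2(r^{-2}\dd x)$ is finite
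and independent of~$\kappa$. So the $X$-norm of the left-hand side over $r\ge R$
is $\cO(|\mu_s|^{1/2})$.
The exponent $s=0$ occurs only if $\alpha=0$. Then~\eqref{Bessel} gives
$|E_0-1|\le C\min\{1,L^{-1}\log r\}$ with $L:=\log(1/|\kappa|)$, whence
\[
  \int_{r\ge R}\rho\,|E_0-1|^2
  \le C\int_0^\infty\min\{1,\tau/L\}^2\,\frac{\dd\tau}{\tau^2}
  +\frac CL\int_{r\ge R}W\log r=\cO(|\mu_0|)\,.
\]
Thus the family in (b) is bounded. By~\eqref{Es} it tends to zero locally uniformly,
and therefore weakly.

By (a) and (b), the quantity in (c) equals $\langle\psi,f\rangle+o(|M_l|)=\cO(|M_l|)$.
Since $H$ is symmetric, it is also $\cO(|M_{l'}|)$. This settles the case $l\ne l'$.
Let $l=l'$ and fix $\varrho>R+2$. In $B_\varrho$ we write
$f=\zeta\phi^z+g(-\Delta_{a_\alpha})g^{-1}(\phi^z-\phi)$ and apply Green's formula.
As the functions $Y_s$ with different~$s$ are orthogonal on the circle, we get
\begin{equation}\label{Green}
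  \langle\psi,f\rangle
  =\zeta\int_{r<\varrho}\overline\psi\cdot\phi^z
  +\zeta\int_{r>\varrho}\overline\psi\cdot\phi_*
  -\sum_{s\le2}\varrho^{1-2s}E_s'(\varrho)
  \int_0^{2\pi}\overline{Y_s^\psi}\cdot Y_s^\phi\dd\theta\,.
\end{equation}
If $l\ge2$, the term $s=\nu_l$ equals $\langle\psi,\phi\rangle_lM_l+o(|M_l|)$
by~\eqref{Es}, and all the other terms are $o(|M_l|)$.
If $l=1$, then $\zeta^{-1}\langle\psi,f\rangle$ has a limit,
which differs from $\int_{r<\varrho}\overline\psi\cdot\phi$ by a quantity
vanishing as $\varrho\to\infty$. This limit does not depend on~$\varrho$,
so it equals $\langle\psi,\phi\rangle$.
\end{proof}

Fix an adapted basis and introduce
\[
  S_{ij}:=\langle V^*\phi_i,\cR_0V\phi_j\rangle\,,\qquad
  d_j:=|m_j(\zeta)|^{1/2}+\eps\,\big(\|V\phi_j\|_{X^*}+\|V^*\phi_j\|_{X^*}\big).
\]
The following proposition contains all that we need to know about $H+\eps V$ near zero.

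\begin{Proposition}\label{Prop.matrix}
There are $c>0$ and, for all small $\eps>0$, an $n\times n$ matrix $F(\eps,\zeta)$,
holomorphic in $\zeta\in\{|\zeta|<c\}\setminus(-\infty,0]$, with the following properties.
\begin{enumerate}
\item
The number $-\zeta$ is an eigenvalue of $H+\eps V$ of algebraic multiplicity~$k$
if, and only if, $\zeta$ is a zero of order~$k$ of $\det F(\eps,\cdot)$.
\item
If $V=V^*$ and $\zeta>0$, then $F$ is Hermitian, and the number $n_-(F)$ of its
negative eigenvalues equals the number of eigenvalues of $H+\eps V$ below~$-\zeta$.
\item
As $(\eps,\zeta)\to(0,0)$, with no relation between the two variables,
\begin{equation}\label{F}
  F_{ij}=\delta_{ij}\,m_j(\zeta)+\eps\,U_{ij}-\eps^2S_{ij}+o(d_id_j)\,.
\end{equation}
\end{enumerate}
\end{Proposition}
\begin{proof}
Consider the form
$\mathfrak{t}(v,u):=\langle Tv,Tu\rangle+\eps\langle v,Vu\rangle-z\langle v,u\rangle$
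on~$\cD$. By Proposition~\ref{Prop.bounds}, $\|\eps\cR_zV\|_{X\to X}\le\frac12$
for $|z|<c$ and small~$\eps$. Hence the restriction $\mathfrak{t}'$ of $\mathfrak{t}$
to~$\cD'$ is injective, as an operator from $\cD'$ to its dual.
It is a compact perturbation of an invertible operator, so it is invertible.
On~$X^*$ its inverse is
\[
  \cR_{z,\eps}:=(1+\eps\cR_zV)^{-1}\cR_z=\cR_z+\cO(\eps)\,,
\]
the remainder being measured in the norm of operators from $X^*$ to~$X$.

Since $\phi_j^z=\phi_j$ on~$B_R$, we can decompose any $u,v\in\cD$ uniquely as
$u=\sum_jc_j\phi_j^z+u'$ and $v=\sum_i\tilde c_i\phi_i^{\bar z}+v'$ with $u',v'\in\cD'$.
In these coordinates $\mathfrak{t}$ is a block matrix, holomorphic in~$z$.
Block elimination turns it into $F\oplus\mathfrak{t}'$, where
\begin{equation}\label{Schur}
  F_{ij}:=\langle\phi_i^{\bar z},(H-z)\phi_j^z\rangle
  +\eps\,\langle\phi_i^{\bar z},V\phi_j^z\rangle
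  -\langle\tilde f_i,\cR_{z,\eps}f_j\rangle\,,
\end{equation}
with $f_j:=(H-z)\phi_j^z+\eps V\phi_j^z$ and
$\tilde f_i:=(H-\bar z)\phi_i^{\bar z}+\eps V^*\phi_i^{\bar z}$.
All the transformations used are invertible and holomorphic in~$z$.
Such transformations preserve the lengths of Jordan chains, and the multiplicity
of a holomorphic matrix function is the order of the zero of its determinant~\cite{GoS}.
This proves item~1.

If $V=V^*$ and $\zeta>0$, the transformation is a congruence.
The form $\mathfrak{t}'$ is positive at zero coupling and stays invertible
as the coupling grows to~$\eps$, so it is positive.
Thus $\mathfrak{t}$ and $F$ have the same negative index, which is item~2.

The first term of~\eqref{Schur} is $\delta_{ij}m_j+o(d_id_j)$
by Lemma~\ref{Lem.quasi}\,(c). The second one equals
\[
  \eps U_{ij}+\eps\langle V^*\phi_i,\phi_j^z-\phi_j\rangle
  +\eps\langle\phi_i^{\bar z}-\phi_i,V\phi_j\rangle
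  +\eps\langle\phi_i^{\bar z}-\phi_i,V(\phi_j^z-\phi_j)\rangle\,,
\]
which is $\eps U_{ij}+o(d_id_j)$ by Lemma~\ref{Lem.quasi}\,(b).
By parts (a) and~(b), $f_j=\eps V\phi_j+o(|m_j|^{1/2})$ and
$\tilde f_i=\eps V^*\phi_i+o(|m_i|^{1/2})$ in~$X^*$.
Since $\cR_{z,\eps}$ is bounded and tends weakly to~$\cR_0$,
the third term is $-\eps^2S_{ij}+o(d_id_j)$.
\end{proof}

\section{The weakly coupled eigenvalues}\label{Sec.weak}

It remains to analyse the matrix~\eqref{F}. We do this first for Hermitian
and then for general potentials. Theorem~\ref{Thm.one} is deduced at the end.

\subsection{Hermitian potentials}

In this subsection $V=V^*$, and the support of~$b$ need not be compact.
The second order of perturbation theory matters only on
$\ker U:=\{\phi\in\cN:\langle\psi,V\phi\rangle=0\text{ for all }\psi\in\cN\}$.
There it has the intrinsic description
\begin{equation}\label{S}
  S[\phi]:=\sup_{v\in\cD}\big(2\,\Re\langle v,V\phi\rangle-\|Tv\|^2\big).
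\end{equation}
This is the squared norm of the functional $\langle\cdot,V\phi\rangle$
with respect to the Hilbertian seminorm $\|T\cdot\|$.
We check below that it is finite. So $S$ is a non-negative quadratic form on $\ker U$,
and $S[\phi]=0$ if, and only if, $V\phi=0$.

If $b$ has compact support, we claim that
$S[\phi]=\langle V\phi,\cR_0V\phi\rangle$, in agreement with the notation~$S_{ij}$.
Indeed, for $\zeta>0$, the number $\langle V\phi,\cR_{-\zeta}V\phi\rangle$ is the maximum of
$2\Re\langle v,V\phi\rangle-\|Tv\|^2-\zeta\|v\|^2$ over~$\cD'$.
Letting $\zeta$ decrease to zero, we get the supremum~\eqref{S} restricted to~$\cD'$.
The restriction is immaterial. Given $v\in\cD$, there is $\psi\in\cN$ with
$v-\xi_k\psi\in\cD'$ for all~$k$; moreover, $\|T(\xi_k\psi)\|\to0$ by~\eqref{cutoff},
and $\langle\xi_k\psi,V\phi\rangle\to\langle\psi,V\phi\rangle=0$.

A general field is compared with a compactly supported one as follows. The field
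$b^\circ:=b\,1_{B_k}+\pi^{-1}1_{B_1}\int_{|x|>k}b$ has the same flux as~$b$.
We mark the objects associated with it by a circle.
The difference $h-h^\circ$ vanishes at infinity, and
$\varkappa:=2\|h-h^\circ\|_\infty\to0$ as $k\to\infty$ by~\eqref{log}.
Put $\cE:=\diag(\ee^{h-h^\circ},\ee^{h^\circ-h})$ and $V^\circ:=\cE V\cE$.
Then $T\cE=\cE T^\circ$, $\cD=\cE\cD^\circ$ and, for $u=\cE v$,
\begin{equation}\label{compare}
  \ee^{-\varkappa}\|v\|^2\le\|u\|^2\le\ee^{\varkappa}\|v\|^2,\quad
  \ee^{-\varkappa}\|T^\circ v\|^2\le\|Tu\|^2\le\ee^{\varkappa}\|T^\circ v\|^2,\quad
  \langle u,Vu\rangle=\langle v,V^\circ v\rangle\,.
\end{equation}
Thus $\cE$ maps $\cN^\circ$ onto~$\cN$. It preserves the levels, the form~$U$
and the inner products of levels two and three.
It changes the squared norm of level one and the form~$S$ by factors between
$\ee^{-\varkappa}$ and $\ee^{\varkappa}$. In particular, $S$ is always finite.

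Let us call an adapted basis \emph{normal} if the following conditions hold.
Each row of $(U_{ij})$ contains at most one non-zero entry.
Non-zero off-diagonal entries connect different levels.
The vectors whose rows vanish, which then span $\ker U$, are orthogonal for~$S$.

\begin{Lemma}\label{Lem.normal}
A normal basis exists.
\end{Lemma}
\begin{proof}
An adapted basis remains so under unitary transformations within one level,
and under adding to a vector multiples of vectors of lower levels.
Let $l$ be the lowest level containing a non-zero row of~$U$,
and let $l'$ be the lowest level for which the block $(l,l')$ is non-zero.
By symmetry, $l'\ge l$. Apply to this block the spectral theorem if $l=l'$,
and the singular value decomposition if $l<l'$.
We get an entry $U_{ij}\ne0$ which is the only non-zero entry
in its row and in its column of the block, with $i=j$ if $l=l'$.

For all $k\ne i,j$, replace $\phi_k$ by $\phi_k-(U_{ik}/U_{ij})\phi_j$.
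This is allowed, since $U_{ik}\ne0$ only at levels above~$l'$, and it clears row~$i$.
If $l<l'$, replace next $\phi_j$ by $\phi_j-\frac12(U_{jj}/U_{ji})\phi_i$,
and then $\phi_k$ by $\phi_k-(U_{jk}/U_{ji})\phi_i$ for $k\ne i,j$,
always using the current entries.
This is allowed, since $U_{jk}\ne0$ only at levels above~$l$.
It clears row~$j$ and does not affect row~$i$, because $U_{ii}=0$.
Now set $\phi_i,\phi_j$ aside and repeat the procedure with the remaining vectors,
until $U$ vanishes on them. Finally, run the procedure for~$S$ on what is left.
As $S\ge0$, only the case $l=l'$ occurs at this stage.
\end{proof}

\begin{Theorem}\label{Thm.sa}
Let $V=V^*$ satisfy Assumption~\ref{Ass}, and let $\phi_1,\dots,\phi_n$ be a normal basis.
For all small $\eps>0$, the negative eigenvalues $-\zeta(\eps)$ of $H+\eps V$,
counted with multiplicities, are exactly the following ones, the asymptotics
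being taken as $\eps\to0^+$:
\begin{enumerate}
\item
one for each $j$ with $U_{jj}<0$, satisfying
\ $m_j(\zeta)\sim\eps\,|U_{jj}|$;
\item
one for each pair $i<j$ with $U_{ij}\ne0$, satisfying
\ $m_i(\zeta)\,m_j(\zeta)\sim\eps^2\,|U_{ij}|^2$;
\item
one for each $j$ with $\phi_j\in\ker U$ and $V\phi_j\ne0$, satisfying
\ $m_j(\zeta)\sim\eps^2\,S[\phi_j]$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $J:=\{j:\phi_j\in\ker U\}$, and let $\mathsf{n}(\eps,\zeta)$ be the number
of eigenvalues of $H+\eps V$ below~$-\zeta$. For $\eta\in(0,\frac12)$, define
\[
  F^\pm:=\eps U+\diag\big((1\pm\eta)\,m_j(\zeta)+\eps^2\sigma_j^\pm\big),
  \qquad
  \sigma_j^\pm:=
  \begin{cases}
    -(1\mp\eta)\,S[\phi_j] & \text{if } j\in J\,,\\
    \pm C_\eta & \text{if } j\notin J\,.
  \end{cases}
\]
We claim that there are $C_\eta,c_\eta>0$ such that
\begin{equation}\label{count}
  n_-(F^+)\le\mathsf{n}(\eps,\zeta)\le n_-(F^-)
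  \qquad\text{for all}\qquad\eps,\zeta\in(0,c_\eta]\,.
\end{equation}

Assume first that $b$ has compact support.
As a quadratic form, the remainder in~\eqref{F} is bounded by $o(1)\diag(d_j^2)$.
If $V\phi_j=0$, then $d_j^2=m_j$, and the $j$-th row and column of $(S_{ij})$ vanish.
For the other $j\in J$ one has $S[\phi_j]>0$. Hence, for all $y\in\Com^n$,
\[
  \Big|\sum_{i,j}S_{ij}\overline{y_i}y_j-\sum_{j\in J}S[\phi_j]\,|y_j|^2\Big|
  \le\frac\eta2\sum_{j\in J}S[\phi_j]\,|y_j|^2
  +\frac{C_\eta}2\sum_{j\notin J}|y_j|^2
\]
if $C_\eta$ is large. Thus $F^-\le F\le F^+$ for small $\eps$ and~$\zeta$,
and~\eqref{count} follows from Proposition~\ref{Prop.matrix}.

For a general~$b$, the minimax principle and~\eqref{compare} place $\mathsf{n}(\eps,\zeta)$
between the two numbers $\mathsf{n}^\circ(\eps',\zeta)$ with $\eps'=\ee^{\pm\varkappa}\eps$.
Let $F^\circ$ be the matrix~\eqref{Schur} for $H^\circ$ and $V^\circ$
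in the basis $\cE^{-1}\phi_j$. The proof of Proposition~\ref{Prop.matrix} applies to it,
with $\delta_{ij}$ replaced at level one by the Gram matrix.
Therefore $(\eps/\eps')F^\circ(\eps',\zeta)$ has an expansion of the form~\eqref{F}
with the same term~$\eps U$. Its first term and the $J\times J$ block of its third term
differ, as quadratic forms, from $\diag(m_j)$ and $-\eps^2\diag(S[\phi_j])$
by factors between $\ee^{-2\varkappa}$ and $\ee^{2\varkappa}$.
If $\varkappa$ is chosen small compared with~$\eta$, the preceding argument
places this matrix between $F^-$ and~$F^+$. This proves~\eqref{count} in general.

The matrices $F^\pm$ are strictly increasing in small $\zeta>0$,
and they split into blocks of sizes one and two.
Let $\eps$ be small. The blocks with $U_{jj}>0$ or $V\phi_j=0$ are positive.
The other blocks~$B$ correspond to the items listed in the theorem.
In a block of size two, the larger eigenvalue is at least $\eps|U_{ij}|-C_\eta\eps^2>0$.
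The lowest eigenvalue of each~$B$ is negative in the limit $\zeta\to0^+$,
and it is positive for any fixed $\zeta>0$ once $\eps$ is small.
So it changes sign at a unique point $\zeta_B^\pm(\eps)$, which tends to zero with~$\eps$.
At this point we have, in cases 1 and~3 respectively,
\[
  (1\pm\eta)\,m_j=\eps|U_{jj}|\mp C_\eta\eps^2
  \qquad\text{and}\qquad
  (1\pm\eta)\,m_j=(1\mp\eta)\,\eps^2S[\phi_j]\,,
\]
while in case 2,
\[
  \big((1\pm\eta)\,m_i\pm C_\eta\eps^2\big)\big((1\pm\eta)\,m_j\pm C_\eta\eps^2\big)
  =\eps^2|U_{ij}|^2 .
\]
Both factors in the last equation tend to zero, so each of them is much larger
than~$\eps^2$. Hence $(1\pm\eta)^2m_im_j\sim\eps^2|U_{ij}|^2$.

By~\eqref{count}, the number of negative eigenvalues equals the number of blocks~$B$.
Moreover, the $k$-th largest of their moduli lies between the $k$-th largest
of the numbers $\zeta_B^+$ and the $k$-th largest of the numbers~$\zeta_B^-$.
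Let $\zeta_B(\eps)$ be the small solution of the relation stated for~$B$ in the theorem,
with equality in place of~$\sim$. The left-hand side of this relation is either
$\zeta^\nu|\log\zeta|^{t}$ with $\nu>0$, or $1/|\log\zeta|$.
In the first case, the limit points of $\zeta_B^\pm/\zeta_B$ as $\eps\to0$
are $1+\cO(\eta)$. In the second case, the same is true of
$\log\zeta_B^\pm/\log\zeta_B$; these roots are smaller than any power of~$\eps$,
so they come last in the ordering. Since $\eta$ is arbitrary,
the $k$-th largest modulus is asymptotic to the $k$-th largest~$\zeta_B$
(after taking logarithms, in the second case). This is the assertion.
\end{proof}

In particular, the number of negative eigenvalues is
$n_-(U)+\dim\ker U-\dim\{\phi\in\cN:V\phi=0\}$.
For regular compactly supported fields and scalar potentials,
this count is due to Weidl~\cite{Wei}.
As an example, take $N\ge1$ solenoids with $b=0$ and $\Phi\notin\Int$,
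and a non-trivial scalar $V\le0$. Then $U$ is negative definite and there are
exactly $N+1$ eigenvalues: $N-1$ of order~$\eps$, one of order $\eps^{1/\alpha}$
and one of order $\eps^{1/(1-\alpha)}$.

\begin{Remark}\label{Rem.sharp}
The weight $\omega$ in Assumption~\ref{Ass} is optimal.
Let $v\ge0$ be bounded, with $v\to0$ and $v/\omega\to\infty$ at infinity.
Then $H-\eps v$ has infinitely many negative eigenvalues for every $\eps>0$.
By~\eqref{compare}, it is enough to see this for compactly supported~$b$.
Take a non-trivial $f\in C_0^\infty((1,2),\Com^2)$, and let $u_k:=g\,f(r/k)$
if $\alpha\ne0$ and $u_k:=g\,f(\log r/\log k)$ if $\alpha=0$.
By scaling, $\|Tu_k\|^2\le C\int\omega|u_k|^2<\eps\int v|u_k|^2$ for large~$k$,
and infinitely many of these functions have disjoint supports.
The weights at the poles cannot be improved either, since $\cD$ contains
functions with $|u|\asymp|x-x_j|^{-p_j}$ near~$x_j$.
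\end{Remark}

\subsection{Non-Hermitian potentials}

Let $U^{(l)}$ be the matrix of the restriction of $U$ to $\cN_l$ in an adapted basis.
If $U^{(l-1)}$ is invertible, let $U_l$ be its Schur complement in~$U^{(l)}$.
For $\cN_{l-1}=\{0\}$, we understand that $\det U^{(l-1)}=1$ and $U_l=U^{(l)}$.

\begin{Theorem}\label{Thm.nsa}
Let $V$ satisfy Assumption~\ref{Ass}, and let $b$ have compact support.
\begin{enumerate}
\item
Assume that $U^{(l-1)}$ is invertible. Let $\lambda\ne0$ be an eigenvalue of~$U_l$
of algebraic multiplicity~$k$, with $|\ph(-\lambda)|<\pi\nu_l$.
Then $H+\eps V$ has exactly $k$ eigenvalues $z(\eps)\notin[0,+\infty)$,
counted with algebraic multiplicities, which tend to zero and satisfy
\[
  M_l(-z(\eps))\sim-\eps\lambda\qquad\text{as}\qquad\eps\to0^+ .
\]
\item
Assume that all $U^{(l)}$ are invertible, and that no $U_l$ has an eigenvalue
with $|\ph(-\lambda)|=\pi\nu_l$. Then, for every $\Lambda<\infty$ and all small~$\eps$,
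there is no other spectrum in $\{|z|\le\Lambda\}\setminus[0,+\infty)$.
If $H=H_\alpha$, one may take $\Lambda=\infty$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $(\eps,\zeta)\to(0,0)$ along a sequence for which $M_l(\zeta)/\eps\to t\in\Com$
and $M_{l'}(\zeta)/\eps\to\infty$ at all higher levels.
The latter condition is automatic if $t\ne0$.
At the lower levels $M_{l'}(\zeta)/\eps\to0$.
Divide the $j$-th row and the $j$-th column of~$F$ by $\eps^{1/2}$ if $\phi_j\in\cN_l$,
and by $m_j^{1/2}$ otherwise. Since $d_j$ is at most of the order of this divisor,
\eqref{F} shows that the resulting matrix tends to $(U^{(l)}+t\Pi_l)\oplus1$,
where $\Pi_l$ is the projection onto the coordinates of level~$l$. Therefore
\begin{equation}\label{limit}
  \frac{\det F(\eps,\zeta)}{\eps^{\dim\cN_l}\prod_{\phi_j\notin\cN_l}m_j(\zeta)}
  \longrightarrow\det U^{(l-1)}\,\det(U_l+t)\,.
\end{equation}
For $t\ne0$ in the sector $|\ph t|<\pi\nu_l$, substitute
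$\zeta=\eps t/\log(1/\eps)$ if $M_l=\mu_1$, and $\zeta=(\eps t)^{1/\nu_l}$ otherwise.
The left-hand side of~\eqref{limit} becomes a holomorphic function of~$t$,
and it converges locally uniformly as $\eps\to0$.
Item~1 follows from Hurwitz's theorem and Proposition~\ref{Prop.matrix}.

To prove item~2, take any sequence of eigenvalues $z\notin[0,+\infty)$
with $|z|\le\Lambda$, corresponding to couplings $\eps\to0$.
The eigenfunctions satisfy $u=-\eps(H-z)^{-1}Vu$,
so $z\to0$ by Proposition~\ref{Prop.bounds}.
Along a subsequence, each $M_l(\zeta)/\eps$ converges in $\Com\cup\{\infty\}$.
If all the limits were infinite, \eqref{F} would give $\det F/\prod_jm_j\to1$,
whereas $\det F=0$. So let $l$ be the highest level with a finite limit~$t$.
By~\eqref{limit}, $-t$ is an eigenvalue of~$U_l$, and it is non-zero
because $U^{(l)}$ is invertible.
Since $\ph M_l(\zeta)=\nu_l\ph\zeta+o(1)$, we have $|\ph t|\le\pi\nu_l$,
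and equality is excluded by hypothesis.
Hence the subsequence eventually consists of eigenvalues found in item~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.one}]
For $H=H_\alpha$ one has $\cN_1=\{0\}$, and the functions~\eqref{gamma}
form an adapted basis. Item~1 is thus a special case of Theorem~\ref{Thm.nsa}.
In the situation of item~2, the expansion~\eqref{F} gives
\[
  F_{11}=\zeta^p(1+o(1))+\cO(\eps^2)\,,\quad
  F_{22}=\zeta^q(1+o(1))+\cO(\eps)\,,\quad
  F_{ij}=\eps U_{ij}+o(|\zeta|^{1/2}+\eps)\ \ (i\ne j)\,.
\]
Since $p>\frac12$, we have $\eps|\zeta|^p=o(|\zeta|+\eps^2)$, and therefore
\[
  \det F=\zeta+\eps^2\det U+o(|\zeta|+\eps^2)\,.
\]
All eigenvalues outside $[0,+\infty)$ tend to zero by Proposition~\ref{Prop.bounds},
so they satisfy $\zeta/\eps^2\to-\det U$.
This limit lies off $(-\infty,0]$. By Hurwitz's theorem in the variable $\zeta/\eps^2$,
there is exactly one such eigenvalue, and it is simple.
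\end{proof}

\begin{Remark}\label{Rem.FK}
Let $H=H_\alpha$ and let $V$ be diagonal. All the arguments above then apply
to each spin component separately, with a single zero mode~$\phi$,
of modulus proportional to $r^{-s}$, and with a scalar~$F$.
If moreover $|V|\in L^1$, the remainder can be sharpened.
The terms of order~$\zeta$ in~\eqref{Green} cancel, because
\[
  -\varrho^{1-2s}E_s'(\varrho)
  =\frac{\gamma_s}{2\pi}\,\zeta^s-\frac{\varrho^{2-2s}}{2-2s}\,\zeta+\cO(|\zeta|^{1+s})\,,
\]
and $(H-z)\phi^z$ is supported in $\overline{B_{R+2}}$.
So the first term of~\eqref{Schur} is $\zeta^s+\cO(|\zeta|^{2s})$.
The bounds preceding~\eqref{tail} give
$|\phi|\,|\phi^z-\phi|+|\phi^z-\phi|^2\le C|\zeta|^s$ pointwise,
so the second term is $\eps U+\cO(\eps|\zeta|^s)$.
The third one is $\cO((|\zeta|^s+\eps)^2)$.
Consequently, the eigenvalue of Theorem~\ref{Thm.nsa} satisfies
$z(\eps)=-(-\eps U)^{1/s}(1+\cO(\eps))$, which is the formula of \cite[Thm.~2]{FK}.
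\end{Remark}

\end{document}
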